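\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Om}{\mathbf\Omega_\ell}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ent}{\mathsf h}

\title{A Short Proof of the Entropy Formula\\
for the Quenched Point-to-Point Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a directed random walk on $\Z^d$ in a local potential of an i.i.d.\
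environment. The potential may depend on several steps of the walk and has
more than $d$ moments. We give an elementary proof of the theorem of
Rassoul-Agha and Sepp\"al\"ainen that expresses the quenched point-to-point
free energy as a supremum of energy minus entropy. Nearly optimal measures
are constructed explicitly, by joining two polymer bridges and viewing the
environment from a uniformly chosen point of the first. A single
coarse-graining estimate gives both the existence of the free energy and its
continuity up to the boundary of the set of velocities.
\end{abstract}

\section{Introduction}

The subject of this paper is the limiting free energy of a directed polymer
pinned at both ends. The main result of Rassoul-Agha and Sepp\"al\"ainen
\cite[Theorem~5.3]{RS} represents this limit, in an i.i.d.\ environment, as a
supremum of energy minus entropy over measures with a prescribed mean step.
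We give a short proof of that theorem under its original hypotheses, for both
versions of the entropy and for all velocities, those on the boundary
included. The existence of the limit is proved along the way. Apart from
textbook facts, the only outside ingredient is McDiarmid's bounded
differences inequality.

We first set up the model, then outline the argument and compare it with
earlier work.

\medskip

{\bf The model.}
Let $\cR\subset\Z^d$ be a finite nonempty set of steps and let $\cU$ be its
convex hull. We assume throughout that the walk is {\sl strictly directed}:
$0\notin\cU$. Then some $\hat u\in\Z^d$ satisfies $\hat u\cdot z\ge1$ for all
$z\in\cR$, and so no path visits a site twice. Write $E$ for expectation over
the walk $X_n=Z_1+\dots+Z_n$ whose steps are independent and uniform on
$\cR$, and $D_n$ for the set of possible values of $X_n$.

The {\sl environment} $\w=(\w_x)_{x\in\Z^d}$ lies in $\Omega=\Gamma^{\Z^d}$,
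where $\Gamma$ is a separable metric space and $\Omega$ has the product
topology and its Borel $\sigma$-algebra. The coordinates are i.i.d.\ under
$\P$, expectation under $\P$ is $\E$, and the shifts are
$(T_x\w)_y=\w_{x+y}$.

Fix an integer $\ell\ge1$ and a real $p>d$, and put
$\Om=\Omega\times\cR^\ell$. A {\sl potential} is a measurable function
$g:\Om\to\R$. (A function of $\w$ alone is a special case.) It is
{\sl local}, with radius $r$, if it depends on $\w$ only through
$\{\w_x:|x|\le r\}$. Set
\[
\bar g(\w)=\max_{z_{1,\ell}\in\cR^\ell}|g(\w,z_{1,\ell})|,
\qquad \|g\|=\|\bar g\|_{L^p(\P)}.
\]
The energy of a sequence of steps $z_{1,\infty}$ and the finite-volume
point-to-point free energy are
\[
V^g_n(\w,z_{1,\infty})=\sum_{k=0}^{n-1}g(T_{x_k}\w,z_{k+1,k+\ell}),
\qquad
F^g_{n,x}(\w)=\log E\bigl[e^{V^g_n(\w,Z_{1,\infty})}\one\{X_n=x\}\bigr],
\]
where $x_k=z_1+\dots+z_k$ and $x\in D_n$. For $\zeta\in\cU$ take any points
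$\hat x_n(\zeta)\in D_n$ with $\hat x_n(\zeta)/n\to\zeta$. One can obtain
such points, as in \cite{RS}, by rounding a convex representation of $\zeta$.
The {\sl quenched point-to-point free energy} is the $\P$-almost sure limit
\begin{equation}\label{eq:limit}
\Lambda_\ell(g,\zeta)=\lim_{n\to\infty}n^{-1}F^g_{n,\hat x_n(\zeta)}.
\end{equation}

\medskip

{\bf Overview of the paper.}
The goal is Theorem \ref{th:main}: for local $g$ with $\|g\|<\infty$ and all
$\zeta\in\cU$,
\[
\Lambda_\ell(g,\zeta)=\sup\bigl\{E^\mu[g\wedge c]-H_\ell(\mu):
\mu\in\cM_1(\Om),\ E^\mu[Z_1]=\zeta,\ c>0\bigr\},
\]
and the entropy $H_\ell$, defined in \eqref{eq:H}, can be replaced by its
double convex conjugate. We compare both sides with one finite-volume object,
the concave envelope $\phi_m$ of the function
$y/m\mapsto m^{-1}\E F^g_{m,y}$.

Section \ref{sec:exist} shows that $\phi_m\to\Lambda_\ell(g,\cdot)$ uniformly
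on $\cU$. Each $\phi_m$ is concave and continuous, so the limit inherits
these properties and the boundary of $\cU$ needs no separate treatment.

Section \ref{sec:entropy} proves the formula. The central step is Lemma
\ref{lm:bridge}, which builds from $m$-step bridges a measure whose energy
minus entropy is at least $\phi_m(\zeta)-C/m$. This measure is exactly
invariant, its mean step is exactly $\zeta$, and its environment marginal has
a bounded density. No limit of measures is ever taken. The opposite bound
comes from Jensen's inequality.

The appendices prove two short auxiliary lemmas.

\medskip

{\bf Literature and past results.}
The proof in \cite{RS} has four parts.
(i)~The limit \eqref{eq:limit} is obtained from the subadditive ergodic
theorem at rational velocities and is then extended to the others.
(ii)~Continuity at the boundary of $\cU$ is proved with regeneration times
and a surgery on paths and environments.
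(iii)~The point-to-line entropy formula is imported from Rassoul-Agha,
Sepp\"al\"ainen and Y\i lmaz \cite{RSY13}. Its hard half uses minimax
arguments, correctors, and an ergodic theorem for correctors, following
\cite{KRV,KV,Ros}.
(iv)~A further minimax theorem, exponential tightness, and a reduction to
faces of $\cU$ give the point-to-point formula.
Here (i) and (ii) are replaced by the estimate \eqref{eq:key}, and (iii) and
(iv) by Lemmas \ref{lm:bridge} and \ref{lm:upper}. No result of \cite{RS} or
\cite{RSY13} is used. Those articles also contain results for general ergodic
environments, which we do not reprove.

Among later works, \cite{RSY17} gives a short proof of the corrector formula
for the point-to-line free energy but leaves the entropy formula aside.
Article \cite{GRS} builds on \cite{RS,RSY13} to carry both kinds of formula
to zero temperature. Gatea \cite{Gat} derives a variational formula for
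bounded edge weights and coordinate steps, with an entropy defined by
counting paths, and relates that entropy to $H_1$ through \cite{RS}.

Several of our tools are adapted from elsewhere. Averaging shifts of a
finite-volume Gibbs measure, or of independent copies of one, is the
classical route to variational principles in lattice statistical mechanics
and dynamics \cite{Isr,Mis}. Our observation is that, for bridges, this
device gives invariance and absolute continuity together at a finite scale.
Skeletons were combined with concentration by Alexander \cite{Ale} and by
Alexander and Zygouras \cite{AZ} to obtain rates of convergence.
Concentration by exposing the environment layer by layer is standard for
polymers; see \cite{CSY} and \cite[Appendix~B]{RS}. Lemma \ref{lm:max} is a
maximal form of the greedy lattice animal bound \cite{CGGK,Mar}, and its
reduction to indicator functions follows Martin \cite{Mar}. Such bounds are
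used to truncate potentials in \cite{Var,RS}. Lemma \ref{lm:round} is a soft
version of the proximity between linear and integer programs \cite{CGST}.
The change of measure and the tilt in Lemma \ref{lm:upper} are standard and
have counterparts in \cite{RSY13,RS}.

\medskip

{\bf Notation and conventions.}
For a vector, $|x|$ is the $\ell^1$ norm. With $M=\max_{z\in\cR}|z|$ we have
$|D_n|\le(2Mn+1)^d$. We write $z_{i,j}=(z_i,\dots,z_j)$ and identify a path
from the origin with its sequence of steps. $\cM_1(\Om)$ is the set of Borel
probability measures on $\Om$ and $C_b(\Om)$ the set of bounded continuous
functions. $E^\mu$ is integration against $\mu$, and $E^\mu[Z_1]$ is the mean
of the first step coordinate. The superscript $g$ is dropped when the
potential is clear. Constants $C$ may change from line to line but never
depend on $m$, $n$, $\zeta$ or $\w$.

\section{Existence and continuity of the free energy}\label{sec:exist}

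In this section $g$ is a local potential with $\|g\|<\infty$. For $m\ge1$ and
$\zeta\in\cU$ define
\begin{equation}\label{eq:phi}
\phi^g_m(\zeta)=\max_\lambda\ \frac1m\sum_{y\in D_m}\lambda_y\,\E F^g_{m,y},
\end{equation}
where $\lambda$ ranges over the probability vectors on $D_m$ with mean
$m\zeta$. Such vectors exist because the convex hull of $D_m$ is $m\cU$. The
graph of $\phi_m$ is the upper boundary of the polytope spanned by the points
$m^{-1}(y,\E F_{m,y})$. Hence on $\cU$ the function $\phi_m$ is a minimum of
finitely many affine functions. In particular it is concave and continuous.

\begin{theorem}\label{th:exist}
{\rm(a)} As $m\to\infty$, $\phi_m^g$ converges uniformly on $\cU$ to a
finite, concave, continuous function $\Lambda_\ell(g,\cdot)$. For $\P$-a.e.\
$\w$,
\begin{equation}\label{eq:shape}
\lim_{n\to\infty}\ \max_{x\in D_n}
\bigl|n^{-1}F^g_{n,x}-\Lambda_\ell(g,x/n)\bigr|=0.
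\end{equation}
In particular, \eqref{eq:limit} holds simultaneously for all $\zeta\in\cU$.

{\rm(b)} If $f$ and $g$ are local with radius $r$ and have finite norm, then
$|\Lambda_\ell(f,\zeta)-\Lambda_\ell(g,\zeta)|\le C\|f-g\|$ for all
$\zeta\in\cU$, with $C=C(d,p,M,r)$.
\end{theorem}

Since $|D_n|$ grows polynomially, \eqref{eq:shape} also gives the
point-to-line limit
\begin{equation}\label{eq:p2l}
\lim_{n\to\infty}n^{-1}\log E\bigl[e^{V^g_n}\bigr]
=\max_{\xi\in\cU}\Lambda_\ell(g,\xi)\qquad\P\text{-a.s.}
\end{equation}

Before the proof we deal with the fact that $g$ looks $\ell$ steps ahead. For
a path $\pi\in\cR^n$ and a nonempty set $A\subset\cR^n$ put
\[
F(\w,\pi)=\log E\bigl[e^{V_n}\one\{Z_{1,n}=\pi\}\bigr],
\qquad
F(\w,A)=\log\sum_{\pi\in A}e^{F(\w,\pi)}.
\]
Steps after time $n$ can affect only the last $\ell$ terms of $V_n$.
Therefore, if $\pi$ ends at $x$ and $z_{1,\infty}$ is any extension of $\pi$,
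\begin{equation}\label{eq:bdry}
\bigl|F(\w,\pi)+n\log|\cR|-V_n(\w,z_{1,\infty})\bigr|\le b(T_x\w),
\quad\text{where }\
b=2\ell\max_{|y|\le M\ell}\bar g\circ T_y\in L^1(\P).
\end{equation}

We also recall McDiarmid's inequality \cite{McD}. Let $\Phi$ be a measurable
function of $N$ independent random elements, and suppose that changing any
one of them changes $\Phi$ by at most $\delta$. Then $\Phi$ deviates from its
mean by $t$ or more with probability at most $2e^{-2t^2/(N\delta^2)}$.

\begin{proof}[Proof of Theorem \ref{th:exist}]
{\sl Step 1. Bounded $g$.}
Group the environment into the independent layers
$(\w_y:y\cdot\hat u=i)$, $i\in\Z$. The $k$th term of $V_n$ depends on layer
$i$ only if $|x_k\cdot\hat u-i|\le r|\hat u|$, and $x_k\cdot\hat u$ increases
by at least one at each step. So changing one layer changes $V_n$ by at most
a constant, uniformly over paths, and the same is then true of $F(\w,A)$. At
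most $Cn$ layers are involved. Thus for all nonempty $A\subset\cR^n$ and
$t>0$,
\begin{equation}\label{eq:conc}
\P\bigl\{|F(\w,A)-\E F(\cdot,A)|\ge nt\bigr\}\le2e^{-nt^2/C}.
\end{equation}

Fix $m\ge2$ and let $\e_m=\sqrt{m^{-1}\log m}$. Cut a path $\pi\in\cR^n$ into
$j=\lfloor n/m\rfloor$ blocks $\pi_1,\dots,\pi_j$ of $m$ steps each, followed
by fewer than $m$ leftover steps. The {\sl skeleton} of $\pi$ consists of the
block increments $y_1,\dots,y_j\in D_m$ and the leftover steps. For large $n$
the number of skeletons is at most
\begin{equation}\label{eq:count}
|D_m|^j|\cR|^m\le e^{Cn\e_m^2}.
\end{equation}
Applying \eqref{eq:bdry} to $\pi$ and to each of its blocks gives
\[
\Bigl|F(\w,\pi)-\sum_{i=1}^jF(T_{y_1+\dots+y_{i-1}}\w,\pi_i)\Bigr|\le C(j+m).
\]
Let $A$ be the set of all paths with a given skeleton. Inside $A$ the blocks
range freely over the $m$-step paths to $y_1,\dots,y_j$, so the sum over $A$
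factorizes up to this error. By the shift invariance of $\P$,
\begin{equation}\label{eq:mean}
\Bigl|\E F(\cdot,A)-\sum_{i=1}^j\E F_{m,y_i}\Bigr|\le C(j+m).
\end{equation}
In \eqref{eq:conc} let $t$ be a large constant multiple of $\e_m$. By
\eqref{eq:count} the resulting probabilities are summable over all skeletons
and all $n$. By the Borel--Cantelli lemma and \eqref{eq:mean}, almost surely,
for all large $n$ and all skeletons,
\[
\Bigl|F(\w,A)-\sum_{i=1}^j\E F_{m,y_i}\Bigr|\le Cn\e_m.
\]

Now $e^{F_{n,x}}$ is the sum of $e^{F(\w,A)}$ over the skeletons that end at
$x$. By \eqref{eq:count} this sum is within a factor $e^{Cn\e_m^2}$ of its
largest term. Hence, almost surely, for all large $n$ and all $x\in D_n$,
\begin{equation}\label{eq:W}
|F_{n,x}-W_n(x)|\le Cn\e_m,\quad\text{where }\
W_n(x)=\max_{\pi\in\cR^n:\,x_n=x}\ \sum_{i=1}^j\E F_{m,y_i}.
\end{equation}
The problem $W_n$ is deterministic, and \eqref{eq:phi} is its linear
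relaxation. Lemma \ref{lm:round} shows that
$n^{-1}W_n(x)-\phi_m(x/n)\to0$ uniformly in $x\in D_n$. Consequently, almost
surely, for every $m\ge2$,
\begin{equation}\label{eq:key}
\varlimsup_{n\to\infty}\ \max_{x\in D_n}
\bigl|n^{-1}F_{n,x}-\phi_m(x/n)\bigr|\le C\e_m.
\end{equation}
Use this for $m$ and $m'$ along $x=\hat x_n(\zeta)$ to get
$|\phi_m(\zeta)-\phi_{m'}(\zeta)|\le C(\e_m+\e_{m'})$. So $\phi_m$ converges
uniformly, and its limit is concave and continuous. Letting $m\to\infty$ in
\eqref{eq:key} gives \eqref{eq:shape}.

\smallskip
{\sl Step 2. General $g$.}
For a measurable function $\psi\ge0$ on $\Omega$ define the largest path
average
\begin{equation}\label{eq:L}
L(\psi)=\sup_{n\ge1}\ \max_{z_{1,n}\in\cR^n}\ \frac1n\sum_{k=0}^{n-1}
\psi(T_{x_k}\w).
\end{equation}
For $f,g$ as in (b) we have $|V_n^f-V_n^g|\le nL(\overline{f-g})$ on every
path. Together with the maximal inequality of Lemma \ref{lm:max}, this gives
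\begin{equation}\label{eq:stable}
n^{-1}|F^f_{n,x}-F^g_{n,x}|\le L(\overline{f-g}),
\qquad
|\phi_m^f-\phi_m^g|\le\E L(\overline{f-g})\le C\|f-g\|.
\end{equation}
Let $g_k=(g\wedge k)\vee(-k)$ and
$L_k=L(\overline{g-g_k})=L((\bar g-k)^+)$. Then $L_k$ is nonincreasing and
$\E L_k\le C\|g-g_k\|\to0$, so $L_k\to0$ almost surely. By Step 1 and
\eqref{eq:stable}, the sequence $\phi_m^g$ is uniformly Cauchy and its limit
is within $\E L_k$ of $\Lambda_\ell(g_k,\cdot)$. The upper limit of the
maximum in \eqref{eq:shape} is then almost surely at most $L_k+\E L_k$ for
every $k$. This proves (a). Part (b) follows by letting $m\to\infty$ in
\eqref{eq:stable}.
\end{proof}

\section{Entropy representation}\label{sec:entropy}

We begin with the definition of the entropy. The states
$\eta_k=(T_{X_k}\w,Z_{k+1,k+\ell})\in\Om$ evolve by
$\eta_{k+1}=S^+_{Z_{k+\ell+1}}\eta_k$, where
$S_z^+(\w,z_{1,\ell})=(T_{z_1}\w,(z_{2,\ell},z))$. A stochastic kernel
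$q(\eta,z)$ from $\Om$ to $\cR$ defines a Markov chain that moves from $\eta$
to $S_z^+\eta$ with probability $q(\eta,z)$. Write $\mu q=\mu$ if
$\mu\in\cM_1(\Om)$ is invariant for this chain. The relative entropy with
respect to the uniform kernel is
\[
H(\mu,q)=\int\sum_{z\in\cR}q(\eta,z)\log\bigl(|\cR|\,q(\eta,z)\bigr)\,
\mu(d\eta)\in[0,\log|\cR|].
\]
With $\mu_0$ the $\Omega$-marginal of $\mu$, put
\begin{equation}\label{eq:H}
H_\ell(\mu)=
\begin{cases}
\inf\{H(\mu,q):\mu q=\mu\}&\text{if }\mu_0\ll\P,\\
\infty&\text{otherwise,}
\end{cases}
\end{equation}
where $\inf\varnothing=\infty$. This is the entropy of \cite{RS}. There the
infimum is over all Markov kernels on $\Om$ that fix $\mu$, but those that
make other moves have infinite relative entropy. The convex conjugates are
\[
H_\ell^*(f)=\sup_{\nu\in\cM_1(\Om)}\{E^\nu[f]-H_\ell(\nu)\},
\qquad
H_\ell^{**}(\mu)=\sup_{f\in C_b(\Om)}\{E^\mu[f]-H_\ell^*(f)\}.
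\]
These definitions give $0\le H_\ell^{**}\le H_\ell$.

\begin{theorem}[{\cite[Theorem~5.3]{RS}}]\label{th:main}
Let $\P$ be i.i.d.\ and $0\notin\cU$. Let $g$ be a local potential with
$g(\cdot,z_{1,\ell})\in L^p(\P)$ for some $p>d$ and all
$z_{1,\ell}\in\cR^\ell$. Then for every $\zeta\in\cU$, and for both
$J=H_\ell$ and $J=H_\ell^{**}$,
\begin{equation}\label{eq:main}
\Lambda_\ell(g,\zeta)=
\sup_{\substack{\mu\in\cM_1(\Om):\,E^\mu[Z_1]=\zeta\\ c>0}}
\bigl\{E^\mu[g\wedge c]-J(\mu)\bigr\}.
\end{equation}
\end{theorem}

There is one lemma for each inequality. The first uses the conditional
Shannon entropy $\ent(\,\cdot\mid\cdot\,)$ of a finite-valued random variable
given an arbitrary one. We need three of its properties: it obeys the chain
rule, it does not increase under further conditioning, and it lies between
$0$ and the logarithm of the number of values.

\begin{lemma}\label{lm:bridge}
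Let $g$ be as in Theorem \ref{th:main}, $\zeta\in\cU$ and $m\ge\ell$. There
exists $\mu\in\cM_1(\Om)$ such that $E^\mu[Z_1]=\zeta$, $g\in L^1(\mu)$, and,
with $b$ from \eqref{eq:bdry},
\[
E^\mu[g]-H_\ell(\mu)\ge\phi_m(\zeta)-\frac{\E b+\ell\log|\cR|}{m}.
\]
\end{lemma}

\begin{proof}
For $y\in D_m$ the {\sl polymer bridge} is the probability measure
\[
Q_y^\w(\pi)=e^{F(\w,\pi)-F_{m,y}(\w)}
\]
on $m$-step paths from $0$ to $y$. Let $\lambda$ be a maximizer in
\eqref{eq:phi}. Sample $\w\sim\P$ and $Y\sim\lambda$ independently. Given
$(\w,Y)$, sample $\pi\sim Q_Y^\w$ and $\pi'\sim Q_Y^{T_Y\w}$ independently,
and let $Z_{1,2m}=(\pi,\pi')$ be their concatenation. This path determines
the states $\eta_0,\dots,\eta_m$. Let $K$ be uniform on $\{0,\dots,m-1\}$ and
independent of everything else. Write $\bP$ and $\bE$ for the joint law and
its expectation, and define
\[
\mu=\text{the law of }\eta_K,
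\qquad
q(\eta,z)=\bP\{Z_{K+\ell+1}=z\mid\eta_K=\eta\}.
\]

{\sl Admissibility.}
Since $Y$ is independent of $\w$, the triple $(T_Y\w,Y,\pi')$ has the same
law as $(\w,Y,\pi)$. As $X_m=Y$ and $m\ge\ell$, the state $\eta_m$ has the
same law as $\eta_0$. Therefore $\eta_{K+1}$ has the same law as $\eta_K$,
which says that $\mu q=\mu$. For Borel $B\subset\Omega$,
\[
\mu_0(B)\le\sum_{|x|\le Mm}\P\{T_x\w\in B\}\le(2Mm+1)^d\,\P(B),
\]
so $\mu_0\ll\P$ and $g\in L^1(\mu)$. Also
$E^\mu[Z_1]=m^{-1}\bE[X_m]=m^{-1}\bE[Y]=\zeta$.

{\sl Entropy.}
By definition $H(\mu,q)=\log|\cR|-\ent(Z_{K+\ell+1}\mid\eta_K)$. Condition
further on $K$, $\w$, $Y$ and all earlier steps, and then use the chain rule:
\begin{align*}
m\,\ent(Z_{K+\ell+1}\mid\eta_K)
&\ge\sum_{k=0}^{m-1}\ent(Z_{k+\ell+1}\mid\w,Y,Z_{1,k+\ell})\\
&=\ent(Z_{1,m+\ell}\mid\w,Y)-\ent(Z_{1,\ell}\mid\w,Y)\\
&\ge\ent(\pi\mid\w,Y)-\ell\log|\cR|.
\end{align*}
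Since $H_\ell(\mu)\le H(\mu,q)$, this gives
\begin{equation}\label{eq:ent}
mH_\ell(\mu)\le(m+\ell)\log|\cR|-\ent(\pi\mid\w,Y).
\end{equation}

{\sl Energy.}
We have $\bE[F_{m,Y}]=m\phi_m(\zeta)$, $\bE[V_m]=mE^\mu[g]$ and
$\bE[b(T_Y\w)]=\E b$. By the definition of the bridge and by \eqref{eq:bdry},
\[
\ent(\pi\mid\w,Y)=\bE\bigl[F_{m,Y}(\w)-F(\w,\pi)\bigr]
\ge m\phi_m(\zeta)-mE^\mu[g]+m\log|\cR|-\E b.
\]
Substitute this into \eqref{eq:ent} and divide by $m$.
\end{proof}

\begin{remark}
This proof uses only the shift invariance of $\P$ and the integrability of
$\bar g$. What matters is that the endpoint is chosen independently of the
environment. A polymer with a free endpoint is attracted to favorable
regions, and for it $T_{X_m}\w$ need not have law $\P$.
\end{remark}

\begin{lemma}\label{lm:upper}
Let $f$ be a bounded local potential, $\mu\in\cM_1(\Om)$ and
$\zeta=E^\mu[Z_1]$. Then
\[
E^\mu[f]-H_\ell^{**}(\mu)\le\Lambda_\ell(f,\zeta).
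\]
\end{lemma}

\begin{proof}
We first show that every bounded local $f$ satisfies
\begin{equation}\label{eq:Hstar}
H_\ell^*(f)\le\max_{\xi\in\cU}\Lambda_\ell(f,\xi).
\end{equation}
Suppose $\nu q=\nu$ and $\nu_0\ll\P$. Let $E^q_\eta$ be expectation for the
$q$-chain started at $\eta=(\w,z_{1,\ell})$. By Jensen's inequality,
\begin{align*}
E^q_\eta\Bigl[\,\sum_{k=0}^{n-1}\Bigl(f(\eta_k)
-\log\bigl(|\cR|\,q(\eta_k,Z_{k+\ell+1})\bigr)\Bigr)\Bigr]
&\le\log E\bigl[e^{V_n^f}\bigm|Z_{1,\ell}=z_{1,\ell}\bigr]\\
&\le\log E\bigl[e^{V_n^f}\bigr]+\ell\log|\cR|.
\end{align*}
Integrate against $\nu$ and divide by $n$. By invariance the left side
becomes $E^\nu[f]-H(\nu,q)$. The convergence in \eqref{eq:p2l} is bounded and
holds $\nu_0$-almost surely, so the right side tends to
$\max_\xi\Lambda_\ell(f,\xi)$. This proves \eqref{eq:Hstar}.

Next suppose that $f$ is also continuous. Let
$\xi\mapsto\alpha+\theta\cdot\xi$ be an affine majorant of
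$\Lambda_\ell(f,\cdot)$ on $\cU$. The potential $f_\theta=f-\theta\cdot z_1$
is local and lies in $C_b(\Om)$, and
$F^{f_\theta}_{n,x}=F^f_{n,x}-\theta\cdot x$. Thus
$\Lambda_\ell(f_\theta,\cdot)\le\alpha$, and \eqref{eq:Hstar} gives
$H_\ell^*(f_\theta)\le\alpha$. Using $f_\theta$ in the definition of
$H_\ell^{**}$ we get
\[
E^\mu[f]-H_\ell^{**}(\mu)\le\alpha+\theta\cdot\zeta.
\]
A continuous concave function on a compact convex set is the infimum of its
affine majorants. By Theorem \ref{th:exist}(a) the lemma therefore holds for
continuous $f$.

A general bounded local $f$ is a Borel function on the metric space
$\Gamma^{\{|x|\le r\}}\times\cR^\ell$. Bounded continuous functions are dense
in $L^p$ of any finite Borel measure on a metric space. Apply this to the
projection of $\mu+\P\otimes(\text{counting measure on }\cR^\ell)$. We obtain
bounded continuous $f_k$, local with the same radius, such that
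$E^\mu[f_k]\to E^\mu[f]$ and $\|f_k-f\|\to0$. By Theorem \ref{th:exist}(b)
the inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $s(J)$ denote the supremum in \eqref{eq:main}. For the measure of Lemma
\ref{lm:bridge}, $E^\mu[g\wedge c]\to E^\mu[g]$ as $c\to\infty$. Hence
$s(H_\ell)\ge\phi_m(\zeta)-C/m$ for all $m\ge\ell$. By Theorem
\ref{th:exist}(a) and $H_\ell^{**}\le H_\ell$,
\[
\Lambda_\ell(g,\zeta)\le s(H_\ell)\le s(H_\ell^{**}).
\]
Conversely, let $E^\mu[Z_1]=\zeta$ and $c>0$. For $k\ge c$ the truncation
$g_k=(g\wedge k)\vee(-k)$ dominates $g\wedge c$, so Lemma \ref{lm:upper}
gives
\[
E^\mu[g\wedge c]-H_\ell^{**}(\mu)\le\Lambda_\ell(g_k,\zeta).
\]
The right side tends to $\Lambda_\ell(g,\zeta)$ by Theorem \ref{th:exist}(b).
Thus $s(H_\ell^{**})\le\Lambda_\ell(g,\zeta)$.
\end{proof}

\appendix

\section{A rounding lemma}

\begin{lemma}\label{lm:round}
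Fix $m$, and define $\phi_m$ by \eqref{eq:phi} and $W_n$ by \eqref{eq:W}.
Then
\[
\lim_{n\to\infty}\ \max_{x\in D_n}\bigl|n^{-1}W_n(x)-\phi_m(x/n)\bigr|=0.
\]
\end{lemma}

\begin{proof}
Write $a=(\E F_{m,y})_{y\in D_m}$ and $j=\lfloor n/m\rfloor$. Take any points
$x^n\in D_n$ and paths that attain $W_n(x^n)$. Let $k^n_y$ be the number of
blocks of the $n$th path with increment $y$, so that $W_n(x^n)=k^n\cdot a$.
By compactness and the continuity of $\phi_m$, it suffices to prove
$n^{-1}W_n(x^n)\to\phi_m(\zeta)$ along subsequences on which $x^n/n\to\zeta$
and $k^n/j\to\kappa$. The limit $\kappa$ is a probability vector with mean
$m\zeta$, and $n^{-1}W_n(x^n)\to m^{-1}\kappa\cdot a$. So we must show that
$\lambda\cdot a\le\kappa\cdot a$ for every probability vector $\lambda$ with
mean $m\zeta$.

The difference $\lambda-\kappa$ belongs to the linear space
\[
\cN=\Bigl\{v\in\R^{D_m}:\ \sum_yv_y=0,\ \ \sum_yv_y\,y=0,\ \
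v_y=0\text{ whenever }\kappa_y+\lambda_y=0\Bigr\}.
\]
These equations have integer coefficients, so $\cN$ has a basis of integer
vectors. Rounding coordinates in this basis gives integer vectors
$v^n\in\cN$ with $v^n/j\to(\lambda-\kappa)/2$. Then
$(k^n+v^n)/j\to(\kappa+\lambda)/2$, and this limit is positive at every $y$
where $v^n_y$ can be nonzero. Hence $k^n+v^n\ge0$ for large $n$. A path with
these block counts and the original leftover steps has $n$ steps and ends at
$x^n$. By maximality $v^n\cdot a\le0$, and in the limit
$(\lambda-\kappa)\cdot a\le0$.
\end{proof}

\section{A maximal inequality}

\begin{lemma}\label{lm:max}
Let $\psi\ge0$ be a local function on $\Omega$ with radius $r$, and define
$L(\psi)$ by \eqref{eq:L}. Then $\E L(\psi)\le C\|\psi\|_{L^p(\P)}$ with
$C=C(d,p,M,r)$.
\end{lemma}

\begin{proof}
We may take $r$ to be an integer. Fix $\gamma\in(1/p,1/d)$. First let $\psi$
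be an indicator function with mean $\rho$, and call a site $x$ {\sl open} if
$\psi(T_x\w)=1$. Let $0<t<1$ and $s=t(2r+1)^{-d}$.

If $L(\psi)>t$, then for some $n$ an $n$-step path visits more than $tn$ open
sites, all distinct. Some $k>sn$ of these are congruent modulo $(2r+1)\Z^d$.
List them in the order visited as $v_1,\dots,v_k$ and put $v_0=0$. Then
\[
\sum_{i=1}^k|v_i-v_{i-1}|\le Mn\le Mk/s.
\]
The number of sequences $v_{1,k}$ whose increments have total length at most
$Mk/s$ is bounded by
\[
\sum_{w\in\Z^{dk}}e^{Mk-s|w|}
=e^{Mk}\Bigl(1+\frac2{e^s-1}\Bigr)^{dk}\le\bigl(e^M(3/s)^d\bigr)^k.
\]
Distinct congruent sites are open independently, so $k$ of them are all open
with probability $\rho^k$. A union bound gives
$\P\{L(\psi)>t\}\le\sum_{k\ge1}\beta^k$ with $\beta=C\rho t^{-d}$. Therefore
\[
\P\{L(\psi)>t\}\le1\wedge2\beta\le(2\beta)^\gamma.
\]
Since $L(\psi)\le1$ and $d\gamma<1$, integration over $t\in(0,1)$ yields
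$\E L(\psi)\le C\rho^\gamma$.

In general we may normalize so that $\|\psi\|_{L^p(\P)}=1$. From
$\psi=\int_0^\infty\one\{\psi>u\}\,du$ we get
$L(\psi)\le\int_0^\infty L(\one\{\psi>u\})\,du$. By the first part and
Chebyshev's inequality,
\[
\E L(\psi)\le C\int_0^\infty\P\{\psi>u\}^\gamma\,du
\le C\int_0^\infty(1\wedge u^{-p\gamma})\,du.
\]
The last integral is finite because $p\gamma>1$.
\end{proof}

\end{document}
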